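\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claimno}{Claim}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{{\overline{N}}}
\newcommand{\M}{{\overline{M}}}
\newcommand{\G}{{\overline{G}}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\im}{\text{``}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\add}[3]{#1{}^\frown\langle #2,#3\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{range}

\title[Diagonal Prikry forcing is subcomplete]{A Short Proof that
Generalized Diagonal Prikry Forcing is Subcomplete}
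\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I give a self-contained proof of Minden's theorem that generalized diagonal
Prikry forcing over an infinite discrete set of measurable cardinals is
subcomplete. The proof uses no admissible sets, no infinitary logic and no
Mathias-style genericity criterion. It also gives subcompleteness above each
cardinal below the first limit point of the set, and it covers the forcings
that add an $\omega$-sequence to some or all of the measurables.
\end{abstract}

\maketitle

\section*{Introduction}

Subcomplete forcing, introduced by Jensen \cite{Jensen}, is an iterable class
of forcing notions that add no reals but can change cofinalities. To show that
a poset belongs to it one has to find a certain elementary embedding in the
generic extension. Jensen did this for Prikry forcing by means of Barwise
theory. Fuchs \cite{FuchsMagidor} showed that Magidor forcing is subcomplete,
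and Minden \cite[Theorem 5.0.3]{Thesis}, \cite{Minden} adapted Jensen's
argument to generalized diagonal Prikry forcing. Minden's proof takes two
transitive liftups, passes between them by Jensen's Transfer Lemma, applies
Barwise Completeness twice, and relies on the characterization of generic
sequences in \cite{FuchsPrikry}. My purpose is to prove the theorem directly
from the definitions.

Section \ref{sec:prelim} contains the definitions and two basic lemmas. In
Section \ref{sec:criterion} I show that a poset is subcomplete provided that
the image of a generic filter over a countable full model can always be
extended to a generic filter over a somewhat larger model. The proof is a rank
argument, and it builds the required embedding in the generic extension itself.
In Section \ref{sec:diagonal} I verify this criterion for generalized diagonal
Prikry forcing by adding one point at a time. The argument maps the whole of
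the small generic filter into the large one. When there are uncountably many
measurables this is more than mapping one generic sequence into the other,
which is the statement checked in \cite{Thesis}; see Remark \ref{rem:lift}.

The general plan, to solve the problem in a small hull and then use fullness to
move to a large one, is Jensen's. Lemma \ref{lem:los} is a concrete form of his
liftup construction, and the descending sequence in Section
\ref{sec:criterion} does the work of his Transfer Lemma, which also exploits
ill-founded ordinals. The rank is the usual one for a closed game
\cite{GaleStewart}. Lemmas \ref{lem:amalgam} and \ref{lem:prikry} are standard
Prikry-style arguments (compare \cite{FuchsPrikry,FuchsStrong}), and it is a
familiar device to enlarge a countable model by a point lying in all of its
measure-one sets. No result from these sources is assumed below.

\section{Preliminaries}\label{sec:prelim}

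The notation mostly agrees with that of \cite{Jensen,Thesis}.
\begin{itemize}
\item $\ZFC^-$ is $\ZFC$ without Powerset, formulated with Collection. A model
$N=L_\tau[B]$ carries a predicate for $B$, and the axiom schemes apply to this
predicate. Thus $N$ has a definable well-order. Formulas are coded by
hereditarily finite sets.
\item $\sigma:\N\prec N$ means that $\sigma$ is an elementary embedding, and
$Y\preccurlyeq N$ that $Y$ is an elementary substructure. $\Sk^N(Z)$ is the
least elementary substructure of $N$ that includes $Z$.
\item The \emph{weight} $\delta(\P)$ of a poset is the least size of a dense
subset. All posets considered have infinite weight.
\item If $\P\in Y\preccurlyeq N$, a \emph{$Y$-generic filter} is a filter on
$\P\cap Y$ that meets each open dense subset of $\P$ belonging to $Y$. As
usual, it then meets each set in $Y$ that is dense below one of its members.
\end{itemize}

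Throughout this section $N=L_\tau[B]\models\ZFC^-$ and
$\sigma:\N\cong X\preccurlyeq N$, where $\N$ is countable and transitive.
Also $\delta\in X$ is an infinite cardinal and $C=\Sk^N(\delta\cup X)$.

\subsection{Skolem Hulls}
For $Y\preccurlyeq N$ write $Y[a]=\Sk^N(Y\cup\{a\})$.

\begin{lem}\label{lem:hull}
If $a\in z\in Y\preccurlyeq N$, then
\[Y[a]=\{f(a)\mid f\in Y\text{ is a function with domain }z\}.\]
Every element of $C$ is in the range of a function in $X$ with domain $\delta$.
\end{lem}

\begin{proof}
The set on the right includes $Y\cup\{a\}$ and is included in $Y[a]$. It passes
the Tarski--Vaught test: for $f_1,\dots,f_n\in Y$, the function sending
$b\in z$ to the least $x$ with $N\models\varphi(x,f_1(b),\dots,f_n(b))$, or to
$\emptyset$ if there is none, belongs to $Y$. Since $X$ contains a pairing
function for $\delta$, the models $X[\xi]$ for $\xi<\delta$ form a directed
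system. Their union is therefore $C$, which gives the last assertion.
\end{proof}

\subsection{Fullness}

\begin{defn}
The structure $\N$ is \emph{full} if there is a model
$\M=L_\gamma(\N)\models\ZFC^-$, containing $\N$ together with its predicate,
such that $\ran(f)\in\N$ whenever $z\in\N$ and $f:z\to\N$ is in $\M$.
\end{defn}

It follows that each such $f$ is itself in $\N$, and so is each subset of $z$
that lies in $\M$. Fullness allows us to apply $\sigma$ to relations that are
not definable over $\N$.

\begin{lem}\label{lem:los}
Let $\M$ witness that $\N$ is full, and let $\overline R\in\M$ be a finite list
of relations on $\N$. There is a list $R$ of relations on $C$ such that,
whenever $X\subseteq Y\preccurlyeq C$,
\[\sigma:\langle\N,\overline R\rangle\prec\langle Y,R\rangle
\preccurlyeq\langle C,R\rangle.\]
These structures satisfy Separation in the expanded language.
\end{lem}

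\begin{proof}
If $P\in\M$ is a relation on $\N$, then $P\cap z\in\N$ for all $z\in\N$. Let
$P^*$ consist of the tuples from $C$ that lie in $\sigma(P\cap z)$ for some
$z\in\N$. By Lemma \ref{lem:hull}, every tuple $\vec a$ from $C$ lies in some
$\sigma(z)$. For any such $z$, elementarity gives
\begin{equation}\label{eq:star}
\vec a\in P^*\iff\vec a\in\sigma(P\cap z).
\end{equation}
Obtain $R$ by applying $*$ to each relation in $\overline R$. Let
$P_\varphi\in\M$ be the relation defined by $\varphi$ over
$\langle\N,\overline R\rangle$. We show by induction on $\varphi$ that for
$\vec a\in Y$,
\[\langle Y,R\rangle\models\varphi(\vec a)\iff\vec a\in P_\varphi^*.\]
Atomic formulas and connectives are handled by \eqref{eq:star} and the
elementarity of $\sigma$. Let $\varphi$ be $\exists v\,\psi$. If
$\langle\vec a,b\rangle\in\sigma(P_\psi\cap z)$, then
$\vec a\in\sigma(z')$, where $z'\subseteq P_\varphi$ is the projection of
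$P_\psi\cap z$. Hence $\vec a\in P_\varphi^*$. Conversely, suppose
$\vec a\in\sigma(P_\varphi\cap z)$. Choosing least witnesses gives a function
$g\subseteq P_\psi$ in $\M$ with domain $P_\varphi\cap z$. By fullness
$g\in\N$. So $b=\sigma(g)(\vec a)$ is in $Y$, and
$\langle\vec a,b\rangle\in P_\psi^*$. This completes the induction.

The relation $P^*_\varphi$ does not depend on $Y$, and
$\sigma(\vec x)\in P^*_\varphi$ exactly when $\vec x\in P_\varphi$. So both
maps are elementary. Separation holds in $\langle\N,\overline R\rangle$ by
fullness, and therefore in the other two structures.
\end{proof}

\subsection{Subcomplete Forcing}

\begin{defn}\label{def:sc}
Let $\P$ be a poset, $\delta=\delta(\P)$, and $\mu$ an infinite cardinal. The
\emph{standard setup} at $\theta$ consists of the following data:
\begin{itemize}
\item $\P\in H_\theta\subseteq N=L_\tau[B]\models\ZFC^-$, with $\tau>\theta$
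and $B\subseteq\tau$;
\item $\sigma:\N\cong X\preccurlyeq N$, with $\N$ countable and full;
\item $\sigma(\overline\theta,\overline\mu,\overline\P,\overline c)
=\theta,\mu,\P,c$, where $c\in X$ is arbitrary;
\item a filter $\G\subseteq\overline\P$ that is generic over $\N$.
\end{itemize}
Put $C=\Sk^N(\delta\cup X)$. A \emph{subcompleteness condition} for these data
is a $p\in\P$ such that for every $V$-generic $G\ni p$ there is
$\sigma'\in V[G]$ with:
\begin{enumerate}
\item $\sigma':\N\prec N$;
\item $\sigma'(\overline\theta,\overline\mu,\overline\P,\overline c)
=\theta,\mu,\P,c$;
\item $\Sk^N(\delta\cup\ran(\sigma'))=C$;
\item $\sigma'\im\G\subseteq G$;
\item $\sigma'\rest H_{\overline\mu}^\N=\sigma\rest H_{\overline\mu}^\N$.
\end{enumerate}
$\P$ is \emph{subcomplete above $\mu$} if, for all sufficiently large $\theta$,
every standard setup has a subcompleteness condition. $\P$ is
\emph{subcomplete} if this holds for $\mu=\omega$, in which case (5) is
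automatic.
\end{defn}

We always take $\theta$ so large that $H_{\mu^+}$ and
$\mathcal P(\mathcal P(\P))$ are in $H_\theta$. Then $N$ is correct about
$H_{\mu^+}$ and about subsets of $\P$, and $H_{\mu^+},\delta\in X$. Since $X$
contains a map from $\delta$ onto a dense set, $C\cap\P$ is dense in $\P$.

\section{A Criterion for Subcompleteness}\label{sec:criterion}

The idea of the next proof is to rank the finite attempts at building
$\sigma'$. The embedding $\sigma$ supplies an infinite descending sequence of
ranks. In $V[G]$, an attempt that stays above this sequence can be continued
forever.

\begin{thm}\label{thm:criterion}
Assume the standard setup. Suppose that for every $r\in H_{\mu^+}$ there are a
model $Y$ with $X\cup\{r\}\subseteq Y\preccurlyeq C$ and a $Y$-generic filter
$F\supseteq\sigma\im\G$. Then there is a subcompleteness condition.
\end{thm}

\begin{proof}\setcounter{claimno}{0}
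Let $\M$ witness the fullness of $\N$, and let $\Sat\in\M$ be the satisfaction
relation of $\N$. The following definitions are first order in $\Sat$, $\P$ and
$\delta$. In $\N$ they are to be read with $\overline\P$ and
$\overline\delta=\sigma^{-1}(\delta)$.

A \emph{position} is a triple $w=\langle r,p,u\rangle$ of the following kind.
Its first entry is $r=\langle T,I,h\rangle$, where $T$ is a set of formulas,
$I\subseteq\omega$, and $h$ is a partial function on $\omega$. Its
\emph{condition} is $p\in\P$. Finally $u$ is a sequence, of some finite length
$n$, such that:
\begin{itemize}
\item $\Sat(\varphi,u)$ holds for each $\varphi\in T$ whose free variables are
among $v_0,\dots,v_{n-1}$;
\item $p\le u(i)$ for each $i\in I\cap n$;
\item $u(i)=h(i)$ for each $i\in\dom(h)\cap n$.
\end{itemize}
For $q\le p$ we write $w|q$ for the position $\langle r,q,u\rangle$. A
\emph{$y$-successor} of $w$ is a position $\langle r,q,u'\rangle$ such that
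$q\le p$, $u'\supsetneq u$, and some entry of $u'$ is a function with domain
$\delta$ that has $y$ in its range. Given a relation $\lhd$ on positions, call
$w$ \emph{tight} if there is a $y$ such that $w'\lhd w$ for all $y$-successors
$w'$ of $w$.

\begin{claimno}\label{cl:rank}
There is a relation $\lhd$ in $\M$ such that the following hold in
$\langle\N,\Sat,\lhd\rangle$ for every position $w$, with condition $p$.
\begin{enumerate}
\item[(a)] The set of $q\le p$ for which $w|q$ is tight is dense below $p$.
\item[(b)] If $a\lhd b\lhd w$, then for all $q\le p$ and all $y$, the position
$w|q$ has a $y$-successor $w'$ with $a\lhd w'$.
\end{enumerate}
\end{claimno}

\begin{proof}[Pf.]
Work in $\M$. Let $W_0$ be the set of positions of $\N$, and take intersections
at limit stages. Put $w\in W_\alpha$ into $W_{\alpha+1}$ if, for all $q$ below
its condition and all $y\in\N$, the position $w|q$ has a $y$-successor in
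$W_\alpha$. By induction, $w\in W_\alpha$ implies $w|q\in W_\alpha$. By
Replacement there is a $\beta$ with $W_\beta=W_{\beta+1}$. Let $\rho(w)$ be the
largest $\alpha\le\beta$ with $w\in W_\alpha$, and define
\[w'\lhd w\iff\rho(w')<\rho(w)\ \text{ or }\ \rho(w)=\beta.\]

For (a) it suffices to find one suitable $q$, since $w$ is arbitrary. If
$\rho(w)=\beta$, then $w$ itself is tight. Otherwise $w\notin W_{\rho(w)+1}$.
So there are $q$ and $y$ such that every $y$-successor $w'$ of $w|q$ has
$\rho(w')<\rho(w)\le\rho(w|q)$, and $w|q$ is tight.

For (b), $b\lhd w$ implies $w\in W_{\rho(b)+1}$. So $w|q$ has a $y$-successor
$w'$ with $\rho(w')\ge\rho(b)$, and then $a\lhd b$ gives $a\lhd w'$.
\end{proof}

Use Lemma \ref{lem:los} to carry $\Sat$ and $\lhd$ over to $C$, keeping their
names. Then (a) and (b) hold in $C$ and in each $Y$ with
$X\subseteq Y\preccurlyeq C$. For each single formula $\varphi$, a first order
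sentence says that $\Sat$ is correct about $\varphi$. So on $C$ the relation
$\Sat$ is true satisfaction in $C$, equivalently in $N$.

Enumerate $\N$ without repetition as $\langle x_i\mid i<\omega\rangle$, with
$x_0=\langle\overline\theta,\overline\mu,\overline\P,\overline c\rangle$. From
now on let $r=\langle T,I,h\rangle$, where
\begin{align*}
T&=\{\varphi(v_0,\dots,v_n)\mid\N\models\varphi(x_0,\dots,x_n)\},\\
I&=\{i\mid x_i\in\G\},\\
h&=\{\langle i,\sigma(x_i)\rangle\mid x_i\in H_{\overline\mu}^\N\}.
\end{align*}
Then $r\in H_{\mu^+}$. Take $Y$ and $F$ for this $r$, and let
$u_n=\langle\sigma(x_i)\mid i<n\rangle$.

\begin{claimno}\label{cl:descend}
There are positions $w_k\in C$ with $w_{k+1}\lhd w_k$ for all $k<\omega$, where
$w_0$ has the form $\langle r,p_0,u_1\rangle$.
\end{claimno}

\begin{proof}[Pf.]
Given $n<\omega$ and $p\in F$, there is a $q\le p$ in $F$ such that
$\langle r,q,u_n\rangle$ is a tight position. To see this, first strengthen $p$
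within $F$ to lie below $\sigma(x_i)$ for all $i\in I\cap n$. Then
$\langle r,p,u_n\rangle$ is a position in $Y$. By Separation in $Y$, the set in
(a) is an element of $Y$, so $F$ meets it.

Thus we may start with a tight $w_0=\langle r,p_0,u_1\rangle$, where
$p_0\in F$. Suppose that $w_k=\langle r,p_k,u_n\rangle$ is tight, as witnessed
by $y\in C$, and that $p_k\in F$. By Lemma \ref{lem:hull}, some $\sigma(x_i)$
is a function on $\delta$ with $y$ in its range. Take $m>n,i$, and take
$p_{k+1}\le p_k$ in $F$ such that $w_{k+1}=\langle r,p_{k+1},u_m\rangle$ is a
tight position. It is a $y$-successor of $w_k$, so $w_{k+1}\lhd w_k$.
\end{proof}

We show that $p_0$ is a subcompleteness condition. Let $G\ni p_0$ be generic
over $V$. In $V[G]$ we choose positions $w'_k=\langle r,q_k,u'_k\rangle\in C$,
beginning with $w'_0=w_0$, so that
\[q_k\in G,\qquad w_{k+1}\lhd w'_k,\qquad
w'_{k+1}\text{ is a $\sigma(x_k)$-successor of }w'_k.\]
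Given $w'_k$, we have $w_{k+2}\lhd w_{k+1}\lhd w'_k$. Consider the
$\sigma(x_k)$-successors $w'\in C$ of $w'_k$ with $w_{k+2}\lhd w'$. Their
conditions form a set in $V$. This set is dense below $q_k$, by (b) and the
density of $C\cap\P$. So $G$ meets it, and we obtain $w'_{k+1}$.

Let $u=\bigcup_k u'_k$ and define $\sigma'(x_i)=u(i)$. The three clauses in the
definition of a position give (1), (4) and (5) of Definition \ref{def:sc},
respectively. Item (2) holds because $u(0)=\sigma(x_0)$. For (3), note that
$\ran(\sigma')\subseteq C$, while each $\sigma(x_k)$ equals $\sigma'(x_i)(\xi)$
for some $i<\omega$ and $\xi<\delta$.
\end{proof}

\section{Generalized Diagonal Prikry Forcing}\label{sec:diagonal}

\begin{defn}
Let $D$ be an infinite set of measurable cardinals that is \emph{discrete},
that is, $\sup(D\cap\kappa)<\kappa$ for all $\kappa\in D$. Fix a normal measure
$U(\kappa)$ on each $\kappa\in D$.

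A \emph{stem} is a finite partial function $s$ on $D$ with $s(\kappa)<\kappa$
for $\kappa\in\dom(s)$. We call a pair $\langle\kappa,\zeta\rangle\in s$ a
\emph{point at $\kappa$}, and we call $\kappa\in D$ \emph{free} in $s$ if $s$
has no point at $\kappa$. The conditions of \emph{generalized diagonal Prikry
forcing} $\D$ are the pairs $p=(s_p,A_p)$, where $s_p$ is a stem and the
\emph{upper part} $A_p$ assigns a set $A_p(\kappa)\in U(\kappa)$ to each free
$\kappa$. We put $q\le p$ if:
\begin{itemize}
\item $s_q\supseteq s_p$;
\item $\zeta\in A_p(\kappa)$ whenever
$\langle\kappa,\zeta\rangle\in s_q\setminus s_p$;
\item $A_q(\kappa)\subseteq A_p(\kappa)$ whenever $\kappa$ is free in $q$.
\end{itemize}
If moreover $s_q=s_p$, then $q$ is a \emph{direct extension} of $p$, written
$q\le^*p$.
\end{defn}

For $\kappa$ free in $p$ and $\zeta\in A_p(\kappa)$, let
$\add{p}{\kappa}{\zeta}$ be the weakest extension of $p$ with stem
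$s_p\cup\{\langle\kappa,\zeta\rangle\}$. Call $E\subseteq\D$ \emph{directly
dense} if it is closed under direct extension and every stem is the stem of
some member of $E$.

\begin{lem}\label{lem:amalgam}
Let $\kappa$ be free in $s$ and let $Z\in U(\kappa)$. For $\zeta\in Z$ let
$p_\zeta$ be a condition with stem $s\cup\{\langle\kappa,\zeta\rangle\}$. Then
there is a condition $q$ with stem $s$ such that $A_q(\kappa)\subseteq Z$ and
$\add{q}{\kappa}{\zeta}\le^*p_\zeta$ for all $\zeta\in A_q(\kappa)$.
\end{lem}

\begin{proof}
Since $\kappa$ is inaccessible and $D$ is discrete, there are fewer than
$\kappa$ possibilities for $A_{p_\zeta}\rest\kappa$. So it is constant on some
$Z'\subseteq Z$ in $U(\kappa)$. Put $A_q(\kappa)=Z'$, and put
$A_q(\lambda)=\bigcap_{\zeta\in Z'}A_{p_\zeta}(\lambda)$ for the other free
$\lambda$. This set is in $U(\lambda)$, by constancy if $\lambda<\kappa$ and by
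completeness if $\lambda>\kappa$.
\end{proof}

\begin{lem}\label{lem:prikry}
Let $E\subseteq\D$ be open and dense. By recursion, let $p\in E_\alpha$ if
either $p\in E$, or there is a $\kappa$ free in $p$ such that
$\add{p}{\kappa}{\zeta}\in\bigcup_{\beta<\alpha}E_\beta$ for all
$\zeta\in A_p(\kappa)$. Then $E_\infty=\bigcup_\alpha E_\alpha$ is directly
dense.
\end{lem}

\begin{proof}
By induction, each $E_\alpha$ is closed under direct extension. Call a stem
\emph{bad} if it is not the stem of a member of $E_\infty$. If $t$ is bad and
$\kappa$ is free in $t$, then $t\cup\{\langle\kappa,\zeta\rangle\}$ is bad for
$U(\kappa)$-almost all $\zeta$. Otherwise Lemma \ref{lem:amalgam} would give a
$q$ with stem $t$ such that $\add{q}{\kappa}{\zeta}\in E_\infty$ for all
$\zeta\in A_q(\kappa)$, and then $q\in E_\infty$.

Suppose that $s$ is bad. For $\kappa$ free in $s$, let $A(\kappa)$ be the set
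of $\zeta<\kappa$ such that $t\cup\{\langle\kappa,\zeta\rangle\}$ is bad for
every bad $t$ obtained from $s$ by adding points at cardinals below $\kappa$.
There are fewer than $\kappa$ such $t$, so $A(\kappa)\in U(\kappa)$. Adding
points in increasing order, we see that every extension of $(s,A)$ has a bad
stem. This contradicts the density of $E$.
\end{proof}

\begin{thm}\label{thm:main}
Let $D$ be an infinite discrete set of measurable cardinals. Then $\D$ is
subcomplete. Indeed, it is subcomplete above every infinite cardinal $\mu$ that
is less than the first limit point of $D$.
\end{thm}

\begin{proof}\setcounter{claimno}{0}
Assume the standard setup for $\D$ and $\mu$, and let $r\in H_{\mu^+}$. We find
$Y$ and $F$ as in Theorem \ref{thm:criterion}. Note that $D$ and the sequence
of measures are definable from $\D$, so they are in $X$.

For $\kappa\in D$, the one-point extensions at $\kappa$ of the weakest
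condition form an antichain of size $\kappa$. Hence $\delta\ge\sup D$. Only
finitely many members of $D$ are at most $\mu$, and all the others exceed
$2^\mu=|H_{\mu^+}|$. So $X$ contains a map from $\delta$ onto $H_{\mu^+}$, and
$r\in C$.

Call $\langle Y,F\rangle$ an \emph{approximation} if:
\begin{itemize}
\item $Y$ is countable and $X\cup\{r\}\subseteq Y\preccurlyeq C$;
\item $F$ is a filter on $\D\cap Y$ that includes $\sigma\im\G$;
\item for each directly dense $E\in Y$, every member of $F$ has an extension in
$F\cap E$.
\end{itemize}

\begin{claimno}\label{cl:start}
There is an approximation.
\end{claimno}

\begin{proof}[Pf.]
Let $Y=X[r]$, and let $F$ be the filter on $\D\cap Y$ generated by
$\sigma\im\G$. Let $E\in Y$ be directly dense. By Lemma \ref{lem:hull},
$E=e(r)$ for a function $e\in X$ with domain $H_{\mu^+}$. We may assume that
all values of $e$ are directly dense, replacing any others by $\D$.

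The set $E'=\bigcap\ran(e)\in X$ is dense. Indeed, any condition can be
extended to a $q$ in which no $\kappa\le\mu$ is free. Each value of $e$ has a
member with stem $s_q$. The measures at the free cardinals are
$(2^\mu)^+$-complete, so these members and $q$ have a common direct extension,
which lies in $E'$. By the genericity of $\G$, every member of $\sigma\im\G$
has an extension in $(\sigma\im\G)\cap E'\subseteq F\cap E$.
\end{proof}

\begin{claimno}\label{cl:step}
Let $\langle Y,F\rangle$ be an approximation, let $p\in F$, and let
$\kappa\in Y$ be free in $p$. There is an approximation $\langle Y',F'\rangle$
with $Y\subseteq Y'$ and $F\subseteq F'$ such that
$\add{p}{\kappa}{\zeta}\in F'$ for some $\zeta\in A_p(\kappa)$.
\end{claimno}

\begin{proof}[Pf.]
Let $F_p=\{q\in F\mid q\le p\}$. If some $q\in F_p$ adds a point at $\kappa$,
then $q\le\add{p}{\kappa}{\zeta}$ for some $\zeta\in Y$, and
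$\langle Y,F\rangle$ already works. So assume that no member of $F_p$ does.

As $Y$ is countable, we may pick $\gamma\in\bigcap(U(\kappa)\cap Y)$. Then
$\gamma\in A_q(\kappa)$ for all $q\in F_p$. Let $Y'=Y[\gamma]$, which is
included in $C$ because $\gamma<\delta$. The map
$q\mapsto\add{q}{\kappa}{\gamma}$ preserves the order on $F_p$. So its range
generates a filter $F'$ on $\D\cap Y'$, and $F\subseteq F'$.

Let $E\in Y'$ be directly dense. As before, write $E=e(\gamma)$, where $e\in Y$
has domain $\kappa$ and all its values are directly dense. The set
\[E'=\{q\in\D\mid\kappa\text{ is not free in }q,\text{ or }
\add{q}{\kappa}{\zeta}\in e(\zeta)\text{ for all }\zeta\in A_q(\kappa)\}\]
is in $Y$, and it is directly dense by Lemma \ref{lem:amalgam}. So each
$q\in F_p$ has an extension $q'\in F_p\cap E'$. Then
$\add{q'}{\kappa}{\gamma}$ extends $\add{q}{\kappa}{\gamma}$ and belongs to
$F'\cap E$.
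\end{proof}

The union of an increasing $\omega$-chain of approximations is an
approximation. Each approximation has only countably many pairs $p,\kappa$ to
attend to. So the two claims, with routine bookkeeping, give an approximation
$\langle Y,F\rangle$ such that
\begin{equation}\label{eq:filled}
\text{if $p\in F$ and $\kappa\in Y$ is free in $p$, then
$\add{p}{\kappa}{\zeta}\in F$ for some $\zeta\in A_p(\kappa)$.}
\end{equation}

It remains to see that $F$ is $Y$-generic. Let $E\in Y$ be open and dense. The
recursion in Lemma \ref{lem:prikry} stabilizes before stage $|\D|^+$ and is
computed correctly in $N$. So $E_\infty\in Y$, and $F$ meets it. Take
$p\in F\cap E_\alpha$ with $\alpha$ as small as possible. Then $\alpha\in Y$,
being the least stage at which $p$ appears. If $p\notin E$, then by
elementarity some $\kappa\in Y$ witnesses that $p\in E_\alpha$. By
\eqref{eq:filled}, $F$ then meets $E_\beta$ for some $\beta<\alpha$, a
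contradiction. So $F$ meets $E$, and Theorem \ref{thm:criterion} applies.
\end{proof}

The same proof works when several points are added at each measurable, as in
\cite{FuchsPrikry}. Given $\eta:D\to[1,\omega]$, define $\D_\eta$ like $\D$,
with two changes. A stem is now a finite set of points with at most
$\eta(\kappa)$ of them at $\kappa$, and $\kappa$ is free if there are fewer
than $\eta(\kappa)$. Also, $A_p(\kappa)$ must lie above every $\zeta$ with
$\langle\kappa,\zeta\rangle\in s_p$. The forcing called $\D^*$ in
\cite{Thesis} is the case where $\eta$ is constantly $\omega$.

\begin{cor}
$\D_\eta$ is subcomplete. It is subcomplete above every infinite cardinal $\mu$
for which $\sum\{\eta(\kappa)\mid\kappa\in D,\ \kappa\le\mu\}$ is finite.
\end{cor}

\begin{proof}
In the two lemmas, when adding a point $\langle\kappa,\zeta\rangle$ to a stem,
we consider only those $\zeta$ above the points already at $\kappa$. Each lemma
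needs one diagonal intersection.

In Lemma \ref{lem:amalgam}, if $\kappa$ is still free after a point is added,
put
\[A_q(\kappa)=\{\xi\in Z'\mid\xi\in A_{p_\zeta}(\kappa)
\text{ for all }\zeta\in Z'\cap\xi\}.\]
This is in $U(\kappa)$ by normality. For $\zeta\in A_q(\kappa)$, the upper part
of $\add{q}{\kappa}{\zeta}$ at $\kappa$ is
$A_q(\kappa)\setminus(\zeta+1)\subseteq A_{p_\zeta}(\kappa)$, as required.

In Lemma \ref{lem:prikry}, when deciding whether $\zeta\in A(\kappa)$, let $t$
range over the bad stems in which $\kappa$ is free and which are obtained from
$s$ by adding points lexicographically below $\langle\kappa,\zeta\rangle$. For
each $\xi<\kappa$, fewer than $\kappa$ stems are obtained by adding points that
are lexicographically at most $\langle\kappa,\xi\rangle$. So
$A(\kappa)\in U(\kappa)$ by normality. The points of an extension are then
added in lexicographic order.

The proof of Theorem \ref{thm:main} now applies as written. The hypothesis on
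$\mu$ ensures, in Claim \ref{cl:start}, that each condition has an extension in
which no $\kappa\le\mu$ is free. In the first case of Claim \ref{cl:step}, take
$\zeta$ to be the least ordinal that $q$ adds at $\kappa$.
\end{proof}

\begin{remark}\label{rem:lift}
The Main Claim in the proof of \cite[Theorem 5.0.3]{Thesis} concludes that
$\sigma'$ maps the generic sequence of $\G$ into the generic sequence $S$ of
$G$. For countable $D$ this is equivalent to $\sigma'\im\G\subseteq G$. For
uncountable $D$ it places no restriction on $S(\kappa)$ when
$\kappa\notin\ran(\sigma')$, and the difference matters.

The witness constructed there is an embedding $\pi:\N\prec C$ with
$\pi(\overline\D)=\D$ such that every element of $C$ lies in $\pi(z)$ for some
$z$ of $\N$-cardinality less than $\min\pi^{-1}(D)$. If $D$ is uncountable, no
such $\pi$ maps $\G$ into $G$. Indeed, comparing order types gives some
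$\kappa\in D\setminus\ran(\pi)$. The sequence of measure-one sets that omits
only the ordinal $S(\kappa)$ at $\kappa$ is in $C$, hence in such a $\pi(z)$.
By completeness and genericity, the upper part of some $\overline p\in\G$
refines every sequence of measure-one sets in $z$. Then $\kappa$ is free in
$\pi(\overline p)$ and $S(\kappa)\notin A_{\pi(\overline p)}(\kappa)$, so
$\pi(\overline p)\notin G$. The proof above avoids this obstacle by taking the
points in Claim \ref{cl:step} from outside the current model.
\end{remark}

\end{document}
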